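\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\cg}{\mathfrak c}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}
\title{A criterion for finite stratification of the prime spectrum of quantum solvable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction.}
Many Noetherian rings produced by quantization, such as quantum matrices, quantum Weyl algebras and $U_q({\bf n}^+)$, are iterated skew polynomial extensions with diagonal automorphisms. Such rings are called quantum solvable. In the familiar examples the prime spectrum splits into finitely many locally closed strata, each described by a factor ring of an algebra of twisted Laurent polynomials. The survey [G] asks for a general theory explaining this.

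Panov [P2, Theorem 3.4] constructed such a stratification under four conditions: the extensions are $q$-skew (Q1), the group of parameters is torsionfree (Q2), the automorphisms extend to the whole algebra (Q3), and sufficiently many specializations are finite over the center (Q4). For specializations he treated the completely prime ideals [P2, Theorem 3.10].

Other approaches need hypotheses of a similar kind. Goodearl and Letzter [GL3] use a torus action and exclude roots of unity, and Cauchon [C] also assumes that the derivations are locally nilpotent. The extensions of Cauchon's method to roots of unity [H], [LLR] keep a nilpotence hypothesis and concern completely prime ideals. The papers [P3], [P4] stratify the primes stable under the quantum adjoint action. More is known about the zero ideal [P1], [LM], [J]. In particular, Jordan [J] shows, without Q1--Q4, that either the algebra is birational to a quantum torus or its skew field of fractions contains the Weyl algebra.

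In this paper we replace Q1--Q4 by necessary and sufficient conditions. {\it A quantum solvable algebra $R$ over a field of characteristic zero has a finite stratification, with matrix algebras over factors of twisted Laurent algebras as localizations, if and only if $\Fract R$ contains no Weyl algebra and the prime factors of $R$ have bounded Goldie ranks} (Theorem 3.5). The first condition alone is equivalent to the existence of a countable stratification. It can be read from the relations: the part of each derivation that commutes with its automorphism must be inner.

Under Q1 the second condition follows from the first, and matrices are not needed. Thus Q2 and Q3 can be deleted from Panov's theorem, and Q4 can be replaced by a condition that is also necessary. For specializations we cover all prime ideals, at roots of unity as well (Theorem 3.8).

The main step is Theorem 2.4: {\it if $\Fract R$ contains no Weyl algebra, then neither does $\Fract(R/Q)$ for any prime $Q$.} In [P2] this is proved under Q1--Q4 by specialization. We use a formal normal form instead, and no further hypothesis is needed.

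Our method gives no estimate for the number of strata. In the absence of Q1 we do not reduce the boundedness of Goldie ranks to a condition on the relations.

\section{Definitions and examples}

Let $C$ be a commutative Noetherian domain containing $\mathbb Q$, and let $F=\Fract C$. The case $C=F$ is allowed. Two elements {\it $q$-commute} if $ab=qba$ for an invertible scalar $q$. An algebra of twisted Laurent polynomials is defined by finitely many invertible generators and such a relation for each pair of them.

\head{Definition 1.1.} A $C$-algebra $R$ is {\it quantum solvable} if there is a chain $R=R_1\supset\dots\supset R_{n+1}$, where $R_{n+1}$ is an algebra of twisted Laurent polynomials in $x_{n+1},\dots,x_N$ with parameters $q_{ij}$, and
$$R_i=R_{i+1}[x_i;\tau_i,\delta_i],\qquad \tau_i(x_j)=q_{ij}x_j\ \ (j>i),\qquad \delta_i(x_j)=0\ \ (j>n).$$
Here $q_{ij}\in C^*$, and $x_ib=\tau_i(b)x_i+\delta_i(b)$ for $b\in R_{i+1}$.

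Such an algebra is a Noetherian domain. We write $\Gamma$ for the group generated by all $q_{ij}$. An automorphism is {\it diagonal} if all $x_j$ are eigenvectors. A {\it specialization} is a map $\eps:C\to K=\Fract(C/\mathfrak p)$ with $\mathfrak p$ prime, and $R_\eps=R\otimes_CK$. For $\mathfrak p=0$ we write $R_F$. The conditions of [P2] are the following; we assume them only where stated.

\head{Condition Q1.} $\delta_i\tau_i=q_i\tau_i\delta_i$ for some $q_i\in\Gamma$, with $q_i=1$ if $\delta_i=0$.
\head{Condition Q2.} $\Gamma$ is torsionfree.
\head{Condition Q3.} Each $\tau_i$ extends to a diagonal automorphism of $R$.
\head{Condition Q4.} $R/\mathfrak pR$ is finite over its center for a dense set of $\mathfrak p\in\Spec C$.

\head{Definition 1.2.} A {\it Weyl pair} is a pair $a,b$ with $ab-ba=1$. A semiprime Noetherian ring $A$ is {\it pure quantum} if its Goldie quotient ring $\Fract A$ has no Weyl pair ([AD], [P1]).

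\head{Definition 1.3.} The algebra $R_{i+1}$ is graded by the eigenvalues of $\tau_i$. Hence $\delta_i$ is a finite sum of $\tau_i$-derivations $\delta_{i,\lambda}$ with $\tau_i\delta_{i,\lambda}\tau_i^{-1}=\lambda\delta_{i,\lambda}$, $\lambda\in\Gamma$. We call $\delta_{i,1}$ the {\it resonant part} of $\delta_i$. A $\tau$-derivation of a ring $B$ is {\it inner} if it has the form $b\mapsto db-\tau(b)d$ with $d\in B$.

\head{Definition 1.4.} Let $P$ be a semiprime ideal of $R$, and let $s\in R/P$ be a regular element whose powers form an Ore set. Suppose that
$$(R/P)[s^{-1}]\cong\Mat_r(T),$$
where $T$ is a factor ring of an algebra of twisted Laurent polynomials over $C$. The set of primes $Q\supset P$ such that $Q/P$ contains no power of $s$ is a {\it stratum}. A {\it stratification} is a partition of $\Spec R$ into strata.

\medskip
In the examples $C=F$. Their stratifications are discussed at the end of the paper.

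\head{Example 1.} Let $q^2\ne1$. Adjoin to the algebra of quantum $2\times2$ matrices two elements $x,y$ that commute with it and satisfy $xy-qyx=1+\det_q$. Condition Q1 holds, and $q_i\ne1$ whenever $\delta_i\neq0$. Condition Q3 fails, because an extension of the automorphism attached to the last matrix entry would multiply $\det_q$ by $q^{\pm2}$. If $q$ is a root of unity, Q2 fails too.

\head{Example 2.} Let $q$ not be a root of unity, and let $R$ be given by
$$yz=qzy,\qquad xy=qyx+z,\qquad xz=q^{-1}zx+y$$
(see [J, Section 3]). The derivation attached to $x$ has two components, with $\lambda=q^{\pm2}$. So Q1 fails and the resonant part is zero.

\head{Example 3.} For $q$ not a root of unity, $U_q(sl_2)$ is quantum solvable. Again the only nonzero derivation has two components, with $\lambda=q^{\pm2}$.

\medskip
We shall keep track of an abelian group $G$ of automorphisms. A $G$-eigenvector is called {\it homogeneous}, and its character is its {\it weight}. A ring is {\it $G$-prime} if products of nonzero $G$-stable ideals are nonzero. If $A$ is Noetherian and $G$-prime, it is semiprime and $G$ permutes its minimal primes transitively. Hence $\Fract A$ is semisimple and has no nontrivial $G$-stable ideals.

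In such a ring, a homogeneous element $s$ whose powers form an Ore set is nilpotent or regular. Indeed, the $s$-torsion on either side is a $G$-stable ideal killed by one power of $s$. In particular, nonzero homogeneous normal elements are regular.

We call an $F$-algebra $\Lambda=\Mat_r(T)$ {\it $G$-toric of size $r$} if the matrix units are homogeneous and $T$ is generated by finitely many $q$-commuting homogeneous units $y_j$ and their inverses. The next two lemmas are standard.

\head{Lemma 1.5.} Let $\Lambda$ be $G$-toric with center $Z$.\\
1) $Z$ is finitely generated, every ideal of $\Lambda$ is generated by its intersection with $Z$, and $\Spec\Lambda$ is homeomorphic to $\Spec Z$.\\
2) If $\Lambda$ is $G$-prime, each nonzero $G$-stable ideal contains a regular homogeneous $z\in Z$. The algebra $\Lambda[z^{-1}]$ is $G$-toric, and the one additional generator can be taken central and $G$-invariant.\\
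3) Suppose that at most $p$ of the $y_j$ are not central, and that the commutation scalars lie in a group whose torsion subgroup has order $L$. Then the prime factors of $\Lambda$ have Goldie rank at most $rL^p$. If $L=1$, the quotient ring of a prime factor of $T$ is a skew field of twisted rational functions over a finitely generated extension of $F$.

\head{Proof.} Monomials are joint eigenvectors for the conjugations by the $y_j$, and they are units. So every nonzero joint eigenspace of $T$ is $Zm$ for a monomial $m$, and $Z$ is spanned by the central monomials. Ideals are sums of their intersections with the eigenspaces. This gives 1) and the existence of $z$ in 2). Some central monomial $m$ has the weight of $z$, and $zm^{-1}$ is the additional generator.

In 3) we may assume that $\Lambda=T$ is prime. Then $T\otimes_Z\Fract Z$ is a twisted group algebra of the group of characters of the eigenspaces. This group has $p$ generators and its torsion is killed by $L$, so it has a free abelian subgroup of index at most $L^p$. Thus the twisted group algebra is free of rank at most $L^p$ over a Noetherian domain. For $L=1$ it is an algebra of twisted Laurent polynomials over $\Fract Z$. $\Box$

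\head{Lemma 1.6} (cf.\ [AD], [R]). Let $\mathbb D$ be the Malcev--Neumann skew field of series of an algebra of twisted Laurent polynomials over a field of characteristic zero, for some ordering of the exponent group. Then $\Mat_e(\mathbb D)$ has no Weyl pair for any $e\ge1$.

\head{Proof.} The sum of the constant terms of the diagonal entries vanishes on commutators and takes the value $e$ at $1$. $\Box$

\section{Prime factors inherit purity}

In this section $C=F$. We first express purity in terms of the relations and then show that it passes to prime factors.

\head{Lemma 2.1.} Let $\phi_1,\dots,\phi_p$ be commuting diagonalizable operators on a vector space, and let $(\phi_j-1)c_i=(\phi_i-1)c_j$ for all $i,j$. Let $a_i$ be the component of $c_i$ fixed by all the operators. Then $c_i=(\phi_i-1)d+a_i$ for a unique $d$ whose fixed component is zero.

\head{Proof.} On a joint eigenspace where $\phi_j\ne1$, put $d=(\phi_j-1)^{-1}c_j$. $\Box$

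\medskip
The decomposition of skew derivations used in the next proof is due to Jordan [J].

\head{Lemma 2.2.} Let $\Lambda=\Mat_r(T)$ be $G$-toric. Let $\sigma$ be an automorphism for which the $y_j$ and the matrix units are eigenvectors, and let $\partial$ be a $\sigma$-derivation of $\Lambda$ with $g\partial g^{-1}=\chi(g)\partial$ for $g\in G$.\\
1) Let $r=1$. If $\partial$ is inner, it is induced by an element of weight $\chi$. If $\sigma\partial\sigma^{-1}=\lambda\partial$ with $\lambda\ne1$, then $\partial$ is inner.\\
2) Let $\Lambda$ be $G$-prime, and let $\Delta\supset\Fract\Lambda$ be an $F$-algebra with no Weyl pair. If $\partial(a)=\xi a-\sigma(a)\xi$ for some $\xi\in\Delta$, then $\partial$ is induced by an element of $\Lambda$ of weight $\chi$.

\head{Proof.} 1) Put $\phi_j(a)=\sigma(y_j)^{-1}ay_j$ and $c_j=\sigma(y_j)^{-1}\partial(y_j)$. Applying $\partial$ to the relation between $y_i$ and $y_j$ gives the hypothesis of Lemma 2.1. Hence
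$$\partial(y_j)=dy_j-\sigma(y_j)d+\sigma(y_j)a_j,\eqno(2.1)$$
where the $a_j$ lie in
$$\NN=\{a\in T:\ at=\sigma(t)a\mbox{ for all }t\in T\}.$$
The $\phi_j$ commute with $G$ and $\sigma$, so $d$ and the $a_j$ have weight $\chi$. The derivation is inner exactly when all $a_j$ vanish. The space $\NN$ is spanned by monomials $m$, and taking $t=m$ shows that $\sigma$ is the identity on $\NN$. If $\sigma\partial\sigma^{-1}=\lambda\partial$, then $\sigma(a_j)=\lambda a_j$, so $a_j=0$ for $\lambda\ne1$.

2) On the matrix units $e_{ab}$, the automorphism $\sigma$ is conjugation by a diagonal matrix $\alpha$ over $F$. Replacing $\xi$ by $\alpha^{-1}\xi$, we may assume that $\sigma$ fixes them. Next replace $\xi$ by
$$\sum_ae_{a1}\xi e_{1a}=\xi+\sum_ae_{a1}\partial(e_{1a}).$$
This element commutes with the matrix units, so we are reduced to $r=1$. A nonzero $a_j$ in (2.1) is normal and homogeneous, hence invertible in $\Delta$. Then $\eta=a_j^{-1}(\xi-d)$ satisfies $\eta y_j=y_j(\eta+1)$, and $y_j^{-1}\eta$, $y_j$ is a Weyl pair. So all $a_j$ vanish. $\Box$

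\head{Proposition 2.3.} The following conditions on a quantum solvable algebra $R$ are equivalent.\\
a) $R$ is pure quantum.\\
b) For every $i$, the resonant part $\delta_{i,1}$ is an inner $\tau_i$-derivation of $R_{i+1}$.\\
c) There are $y_1,\dots,y_N\in\Fract R$ such that $y_iy_j=q_{ij}y_jy_i$ for $i<j$, $y_j=x_j$ for $j>n$, and $x_i-y_i\in T_{i+1}$ for $i\le n$. Here $T_i$ is the algebra generated by the $y_j^{\pm1}$, $j\ge i$. Moreover, every diagonal automorphism of $R_i$ multiplies $x_i$ and $y_i$ by the same scalar.

\medskip
The equivalence of a) and c) is essentially in [P1] and [J]. The point of b) is that the inducing element lies in $R_{i+1}$ itself. The argument with the exponent $-1$, used here and in Theorem 2.4, comes from the description of derivations of quantum affine spaces [AC], [J].

\head{Proof.} Under c), $T_1$ is an algebra of twisted Laurent polynomials and $R\subset T_1\subset\Fract R$. So c) implies a) by Lemma 1.6.

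We use induction on $n$ and write $R=B[x;\tau,\delta]$ with $B=R_2$. Each condition passes to $B$, so we may assume that $B$ satisfies all three. A $\tau$-derivation of $B$ extends to $\Fract B$. It preserves $T_2$, because $T_2$ is obtained from $B$ by successively adjoining inverses. Let $G$ be the group of all diagonal automorphisms of $R$; then $\delta$ has the weight of $x$.

If a) holds, $\delta$ is inner on $T_2$ by Lemma 2.2(2). If b) holds, every component of $\delta$ is inner on $T_2$ by Lemma 2.2(1). In both cases $\delta$ is induced by some $d\in T_2$ of the weight of $x$, and $y_1=x-d$ gives c).

Suppose that c) holds. The resonant part $\partial$ of $\delta$ preserves $B$ and is induced by the $\tau$-fixed component $d$ of $x-y_1$. Remove from $d$ all monomials in the space $\NN$ of Lemma 2.2, taken with $\sigma=\tau$. This does not change $\partial$.

Compare monomials lexicographically by their exponents at $y_2,\dots,y_n$, and call a monomial {\it positive} if these exponents are nonnegative. The top part of $x^a$ is $y^a$, so top parts of elements of $B$ consist of positive monomials.

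Let $m$ be a monomial in the top part of $d$. For some $l$ we have $my_l-\tau(y_l)m\ne0$. For every such $l$ this is a term of the top part of $\partial(x_l)\in B$, so $my_l$ is positive. If $m$ is not positive, it follows that $l$ is unique and that $m$ has exponent $-1$ at $y_l$. Then conjugation by $m$ agrees with $\tau$ on all $y_j$ with $j\ne l$, and on $m$. Hence it agrees with $\tau$ on $y_l$, a contradiction.

So every monomial $y^a$ in the top part of $d$ is positive. Subtract from $d$ the corresponding multiples of the $\tau$-fixed elements $x^a\in B$. This changes $\partial$ by an inner $\tau$-derivation of $B$ and lowers the top exponent. Now repeat the procedure. The top exponents obtained lie in the well ordered set $\mathbb N^{n-1}$, so we reach $d=0$. This proves b). $\Box$

\head{Theorem 2.4.} If a quantum solvable algebra $R$ over $F$ is pure quantum, then so is $R/Q$ for every prime ideal $Q$.

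\head{Proof.} We embed $\Fract(R/Q)$ in a matrix algebra over a Malcev--Neumann skew field. The ring $\Psi$ below is a microlocalization in the sense of [AVV]; we prove what is needed about it.

\head{Step 1. A degree function.} Let $\kappa=x_{n+1}\cdots x_N$. Multiply $x_n,\dots,x_1$ successively by large powers of $\kappa$, so that no negative exponents remain in the relations. Then $x_1,\dots,x_N$ generate a quantum solvable algebra without invertible generators, and $R$ is its localization at the normal element $\kappa$. Thus we may assume $n=N$.

Take $y_i$ and $T=T_1$ from Proposition 2.3. Choose a finite Gr\"obner basis of the left ideal $Q$ for the lexicographic order with $x_1>\dots>x_N$. Choose positive integers $w_1\gg\dots\gg w_N$ and put $\deg y_i=w_i$, in such a way that
$$\deg(x_i-y_i)<w_i,\qquad\deg\delta_i(x_j)<w_i+w_j,$$
and the top degree form of each basis element is its lexicographically leading term. Then $\gr R$ is the algebra of twisted polynomials in the $y_i$. Division by the Gr\"obner basis never raises the degree, so $\gr Q$ is spanned by monomials.

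Let $\Sigma\subset\{1,\dots,N\}$ be of maximal cardinality such that $\gr Q$ contains no monomial in the $y_i$, $i\in\Sigma$, alone. Counting the monomials outside $\gr Q$ gives ${\rm GKdim}\,R/Q=|\Sigma|$.

Let $\widehat T$ be the completion of $T$, consisting of series whose degrees tend to $-\infty$. The $x_i$ are units in it. Let $\Psi$ be the closure of the subalgebra generated by $R$ and the $x_i^{-1}$, $i\in\Sigma$. Multiplying the defining relations by these inverses, we see that any two of the letters $x_j$, $x_i^{-1}$ $q$-commute modulo words of smaller degree. So every word is a convergent series of ordered monomials. Hence $S=\gr\Psi$ is the span of the monomials $y^a$ with $a_j\ge0$ for all $j\notin\Sigma$.

\head{Step 2. A normal form.} We claim that there are $t_i\in\Psi$, $i\in\Sigma$, with top forms $y_i$ and with $t_it_j=q_{ij}t_jt_i$ for $i<j$. Write $O(k)$ for an element of degree at most $-k$. For each $k\ge1$ we construct $t_i\in\Psi$ and a filtered automorphism $\theta$ of $\widehat T$, identical on $\gr\widehat T$, such that
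$$\theta(t_i)=y_i(1+O(k)).$$
In passing from $k$ to $k+1$, the element $t_i$ will change only in degrees at most $w_i-k$. The limits of the $t_i$ then prove the claim.

For $k=1$ take $t_i=x_i$. For the induction step identify $\Psi$ with $\theta(\Psi)$, which is again a closed subalgebra with graded ring $S$. Write
$$t_i=y_i(1+c_i+O(k+1)),$$
where $c_i\in T$ is a form of degree $-k$. Subtracting an element of $\Psi$ from $t_i$, we may assume that no monomial of $c_i$ lies in $S$.

Put $\phi_i(a)=y_i^{-1}ay_i$. The element $t_it_j-q_{ij}t_jt_i\in\Psi$ has degree at most $w_i+w_j-k$, and its component of that degree is
$$y_iy_j\big((\phi_j-1)c_i-(\phi_i-1)c_j\big).$$
This component lies in $S$ but has no monomial in $S$, so it is zero. By Lemma 2.1, $c_i=(\phi_i-1)d+a_i$, with $d$ a form of degree $-k$. The automorphism $v\mapsto(1+d)^{-1}v(1+d)$ replaces $c_i$ by $a_i$. Thus we may also assume that $c_i$ commutes with all $y_j$, $j\in\Sigma$.

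We show that $c_i$ is central in $T$. Write $\Ad_u(v)=uvu^{-1}$. Fix $l\in\{1,\dots,N\}$, let $\Ad_{y_i}y_l=\gamma y_l$, and take $b\in\Psi$ with top form $y_l$. The operator $\Ad_{t_i}$ preserves $\Psi$, and $\Ad_{t_i}-\Ad_{y_i}$ lowers degrees by at least $k$. So, after applying a polynomial in $\Ad_{t_i}$ to $b$, we may assume that all components of $b$ of degree greater than $w_l-k$ lie in the $\gamma$-eigenspace of $\Ad_{y_i}$. Let $b'$ be the component of degree $w_l-k$. Then $(\Ad_{t_i}-\gamma)b\in\Psi$ has degree at most $w_l-k$, and its component of that degree is
$$(\Ad_{y_i}-\gamma)b'+\gamma(c_iy_l-y_lc_i)\in S.$$
Projecting on the $\gamma$-eigenspace, we get $c_iy_l-y_lc_i\in S$ for every $l$.

Suppose that a monomial $m$ of $c_i$ does not commute with $y_l$. Then $m\notin S$ and $my_l\in S$. So $l$ is the only index outside $\Sigma$ at which $m$ has a negative exponent, and this exponent is $-1$. Therefore $m$ commutes with all $y_j$, $j\ne l$. It also commutes with itself, hence with $y_l$, a contradiction.

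Since the $c_i$ are central, there is a filtered automorphism of $\widehat T$ sending $y_i$ to $y_i(1-c_i)$ for $i\in\Sigma$ and fixing the other $y_j$. It is identical on $\gr\widehat T$ and sends $t_i$ to $y_i(1+O(k+1))$. This completes the induction.

\head{Step 3. A matrix representation.} Let $u=\prod_{i\in\Sigma}x_i$. By successive approximation of top forms, the increasing union $\bigcup_hRu^{-h}$ is dense in $\Psi$. Hence the closure $J$ of $\bigcup_hQu^{-h}$ is a right ideal of $\Psi$. It is stable under left multiplication by $R$, and $\gr J=(\gr Q)S$.

Let $\mathbb T\subset\Psi$ be the closed subalgebra generated by the $t_i^{\pm1}$. Then $\Psi/J$ is an $(R/Q,\mathbb T)$-bimodule. By the choice of $\Sigma$, the ring $\gr(\Psi/J)=S/(\gr Q)S$ is nonzero, and each $y_j$ with $j\notin\Sigma$ is nilpotent in it. Since $(\gr Q)S$ is spanned by monomials, this ring is free of finite rank $e\ge1$ over $\gr\mathbb T$. As $\mathbb T$ is complete and $J$ is closed, a basis lifts to a $\mathbb T$-basis of $\Psi/J$. We obtain a homomorphism $R/Q\to\Mat_e(\mathbb T)$.

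Let $Q'/Q$ be its kernel. Then $Q'\subset J$, so $\gr Q'$ lies in the ideal generated by the $y_j$, $j\notin\Sigma$. Hence ${\rm GKdim}\,R/Q'\ge|\Sigma|$. A proper factor of the prime Noetherian ring $R/Q$ has smaller dimension [KL, 3.15], so $Q'=Q$.

By Step 2, $\mathbb T$ lies in a Malcev--Neumann skew field $\mathbb D$, for an ordering that refines the degree. Thus $\mathbb D^e$ is an $(R/Q,\mathbb D)$-bimodule, faithful on the left. Since $Q$ is prime, one of its composition factors $W$ is faithful. The $R/Q$-torsion of $W$ is a sub-bimodule. It is not $W$, for otherwise one regular element would kill a $\mathbb D$-basis of $W$. So regular elements act on $W$ injectively, hence bijectively. Therefore $\Fract(R/Q)$ embeds in ${\rm End}_{\mathbb D}W$, and Lemma 1.6 applies. $\Box$

\section{The criterion for stratification}

Until Proposition 3.4 we keep $C=F$. Let $G$ act on an algebra $A$. A {\it $G$-chart} of $A$ is a pair $(s,\Lambda)$ with the following properties: $\Lambda\supset A$ is $G$-toric; $s\in A$ is a homogeneous unit of $\Lambda$; $\Ad_s$ is diagonalizable on $\Lambda$; and $\Lambda=\bigcup_hs^{-h}A$. Diagonalizability gives $\Lambda=\bigcup_hAs^{-h}$ as well. So the powers of $s$ form an Ore set and $\Lambda=A[s^{-1}]$.

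\head{Lemma 3.1.} Let $(s,\Lambda)$ be a $G$-chart of $A$ with $\Lambda$ $G$-prime, and let $z\ne0$ be central and homogeneous in $\Lambda$. Then $(zs^h,\Lambda[z^{-1}])$ is a $G$-chart for large $h$. If $A$ is Noetherian and $\bg$ is a nonzero $G$-stable ideal of $A$, we can choose $z,h$ with $zs^h\in\bg$.

\head{Proof.} Take $h$ with $zs^{h-1}\in A$. For $a\in\Lambda$ and large $e$,
$$(zs^h)^eaz^{-k}=(zs^{h-1})^{e-k}s^{e+k(h-1)}a\in A.$$
For the last assertion take $z$ in the ideal $\bg\Lambda$, by Lemma 1.5(2). $\Box$

\medskip
We call this operation {\it shrinking}. It preserves the size, and it can make any given nonzero $G$-stable ideal of $\Lambda$ generate the unit ideal.

\head{Proposition 3.2.} Let $R$ be quantum solvable and pure quantum, and let $G$ be a group of diagonal automorphisms. Every $G$-prime factor $A$ of $R$ has a $G$-chart $(s,\Mat_\rho(T))$. Apart from central $G$-invariant units, $T$ needs at most $N$ generators $y_j$. Each of these has the weight of a power of some $x_i$, and their commutation scalars lie in $\Gamma$.

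\head{Proof.} We use induction on $n$; for $n=0$ take $s=1$. Write $R=B[x;\tau,\delta]$ and $E=\Fract A$. The study of primes of $R$ through bimodules induced from $B$ follows the approach of [GL1]. We use repeatedly that an injective endomorphism of a module of finite length is bijective.

\head{Step 1. Choice of an ideal of $B$.} Consider the right annihilators in $B$ of the nonzero $G$-stable $(E,B)$-sub-bimodules of $E$. Call such an annihilator $P$ {\it extremal} if no $\tau^j(P)$, $j\in\mathbb Z$, is properly contained in another one. Extremal ideals exist because $B$ is Noetherian.

For extremal $P$ put $U=\{u\in E:uP=0\}$. Every nonzero $G$-stable sub-bimodule of $U$ has annihilator $P$. It follows that $P$ is $G$-prime. The $B/P$-torsion of $U$ is finitely generated on the left, so it is killed by one regular element and must be zero. Thus $U$ is a right module over the semisimple ring $D=\Fract(B/P)$.

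Consider the $(D,R)$-bimodule $M=D\otimes_BR=\bigoplus_{i\ge0}Dx^i$, filtered by degree, and the bimodule map
$$\mu:U\otimes_DM\to E,\qquad u\otimes x^i\mapsto ux^i.$$
For a $\tau$-conjugate $P'$ of $P$ put $M[P']=\{v\in M:vP'=0\}$. The coefficients of $x^i$ in the elements of $M[P']\cap M_{\le i}$ form a $G$-stable ideal of $D$. So if $M[P']$ has an element of degree $i$, it has a monic one. In that case $\tau^i(P')\subset P$, and equality holds because $B$ is Noetherian.

Let $r(P)\ge1$ be the least $r$ such that $\mu$ is not injective on $U\otimes M_{\le r}$. It exists since $E$ has finite length. As $\mu(U\otimes M[P])\subset U$, we have:
$$\mbox{if $M[P]$ has an element of degree $i>0$, then $r(P)\le i$.}\eqno(3.1)$$
Fix an extremal $P$ for which $r=r(P)$ is minimal. Put $\sigma=\tau^r$ and $P'=\sigma^{-1}(P)$.

\head{Step 2. The decomposition of $E$.} Right multiplication by $P'$ maps $U\otimes M_{\le r}$ into $U\otimes M_{<r}$, so it kills the kernel of $\mu$ in degrees at most $r$. Since $U$ is flat over $D$ and $P'$ is finitely generated, this kernel lies in $U\otimes(M[P']\cap M_{\le r})$. In particular, $M[P']$ has an element of degree $r$.

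Let $Y$ be the monic element of $M[P']$ of least degree $j$. By minimality, $Yb=\tau^j(b)Y$ for $b\in B$. Suppose that $0<j<r$. Then $\mu(U\otimes Y)$ is nonzero and is killed by $P'$, so $P'=\tau^{-j}(P)$ is extremal. As a right $B$-module,
$$M=M_{<j}\oplus\bigoplus_{i\geq 0}DYx^i,$$
and the second summand is a copy of $\Fract(B/P')\otimes_BR$ with degrees shifted by $j$. Hence that module has an element of degree $r-j$ killed by $P'$. By (3.1), $r(P')\le r-j$, contrary to the choice of $P$. Two cases remain.

{\it Case I: $j=r$.} Here $M[P']\cap M_{\le r}=DX$, where $X=Y$.

{\it Case II: $j=0$.} Here $P'=P$, and $M[P]\cap M_{\le r}=D\oplus DX$ by (3.1), where $X$ is monic of degree $r$ with zero constant term.

In both cases $X=x^r+\sum_{i<r}a_ix^i$ is unique, so it has the weight of $x^r$. For $b\in B$ we have
$$Xb-\sigma(b)X=0\ \mbox{ in Case I},\qquad Xb-\sigma(b)X\in D\ \mbox{ in Case II}.\eqno(3.2)$$
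Put $U_0=\{u:\mu(u\otimes X)=0\}$ in Case I and $U_0=U$ in Case II. This is a nonzero $G$-stable $(E,D)$-bimodule. The left ideal $\sum_{i<r}U_0x^i$ of $E$ is stable under $G$ and under right multiplication by $B$ and $x$. So it is a $G$-stable ideal of $E$ and equals $E$. Since $\mu$ is injective in degrees less than $r$, we get $U_0=U$ and
$$E=U\oplus Ux\oplus\dots\oplus Ux^{r-1}\cong U^r.$$

Let $\Delta={\rm End}_EU$, acting on the right. We identify $E$ with $\Mat_r(\Delta)$ by the rule $ux^ia=\sum_j(ua_{ij})x^j$, $0\le i,j<r$. The matrix units are homogeneous, and $U$ is the set of matrices supported in column $0$. The ring $\Delta$ contains $D$ and the homogeneous element $\xi:u\mapsto\mu(u\otimes X)$, which is zero in Case I. By Theorem 2.4, $\Delta$ has no Weyl pair.

\head{Step 3. The coefficients of $X$.} In Case I put $G'=G$. In Case II let $G'$ be the group of automorphisms of $B$ generated by $G$ and the powers of $\tau$ that preserve $P$. By induction, $B/P$ has a $G'$-chart $(s,\Lambda)$, with $\Lambda\subset D$. We show that all $a_i$ lie in $\Lambda$ after shrinking with respect to $G'$.

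The set $\cg=\{b\in B/P:ba_i\in B/P\mbox{ for all }i\}$ is a nonzero $G$-stable left ideal, and it is a right ideal by (3.2). Suppose that we are in Case I, or that some $\tau^k$, $k\ge1$, preserves $P$ and acts trivially on the center of $\Lambda$. By Lemma 1.5(1), the ideal $\Lambda\cg$ then has a finite $G'$-orbit. The intersection of this orbit is nonzero, since $\Lambda$ is $G$-prime. After shrinking, $\Lambda\cg=\Lambda$, so $a_i\in\Lambda$.

Otherwise we are in Case II, $a_0=0$, and we use descending induction on $i>0$. If $a_k\in\Lambda$ for $k>i$, the coefficient of $x^i$ in (3.2) gives
$$a_i\tau^i(b)-\sigma(b)a_i\in\Lambda\qquad(b\in B).\eqno(3.3)$$
If $\tau^i(P)\ne P$, take $b\in P$ to get $a_i\tau^i(P)\subset\Lambda$. The image of $\tau^i(P)$ in $B/P$ is a nonzero $G'$-stable ideal, so $a_i\in\Lambda$ after shrinking.

If $\tau^i(P)=P$, then (3.3) extends to $b=s^{-1}$ and hence to all $b\in\Lambda$. Since $\tau^{r-i}$ acts nontrivially on the center, there is a central $G'$-eigenvector $\zeta$ with $\tau^i(\zeta)\ne\sigma(\zeta)$. Then $a_i\zeta\in\Lambda$, and we invert $\zeta$.

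\head{Step 4. A toric subalgebra of $\Delta$.} In Case II, (3.2) now gives $\xi a-\sigma(a)\xi\in\Lambda$ for $a\in B/P$, and hence for $a\in\Lambda$. By Lemma 2.2(2) there is $w\in\xi+\Lambda$, of the weight of $x^r$, with $wa=\sigma(a)w$ for $a\in\Lambda$. In Case I put $w=0$.

The matrix of $b\in B$ is lower triangular over $B/P$, with diagonal entries $\tau^i(b)$. The matrix of $x$ has entries $1$ at the places $(i,i+1)$, and its other nonzero entries are in the last row. Its entry at $(r-1,0)$ lies in $w+\Lambda$, and the rest of that row lies in $\Lambda$. Thus
$$A\subset\Mat_r(\Lambda[w])\subset\Mat_r(\Delta)=\Fract A.$$
It follows that the Noetherian ring $\Lambda[w]$ is $G$-prime with quotient ring $\Delta$. So $w$ is zero or invertible in $\Delta$. Put $\Theta=\Lambda$ or $\Theta=\Lambda[w^{\pm1}]$ accordingly.

The algebra $\Theta$ is $G$-toric of the same size as $\Lambda$. Indeed, if $w\ne0$, the product of $w$ with a suitable diagonal matrix over $F$ commutes with the matrix units of $\Lambda$ and $q$-commutes with its generators $y_j$. The commutation scalars are the eigenvalues of $\sigma\in G'$ on the $y_j$. By induction they lie in $\Gamma$, and they equal $1$ for the central $G'$-invariant generators. So the assertions about generators hold for $\Theta$. Shrinking preserves them, by Lemma 1.5(2).

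Let $\Theta_0$ be the subring of those elements of $\Theta$ that act on $U$ as right multiplication by an element of $A$. It contains $B/P$. If $w=0$, then $(t,\Theta)$ with $t=s$ is a $G$-chart of $\Theta_0$. If $w\ne0$, clearing denominators on the left gives $s^hw\in\Theta_0$ for some $h$, and we put $t=s^{h+1}w$. The elements $s,w$ $q$-commute, so $\Ad_t$ is diagonalizable on $\Theta$. If $a\in\Lambda$ is an eigenvector of $\Ad_s$ and $\sigma$, then $t^eaw^k$ is a scalar multiple of $(s^{e-hk}a)(s^hw)^{e+k}$, which lies in $\Theta_0$ for large $e$. So $(t,\Theta)$ is again a $G$-chart of $\Theta_0$.

\head{Step 5. The denominator.} Put $V=A\cap U$. It is a left ideal of $A$ and a right $\Theta_0$-submodule of the column module $\Theta^r$. The right $\Delta$-module $V\Delta$ has finite length and is stable under $A$ on the left, hence under $E$. Since $EV=U$, we get $V\Delta=U=\Delta^r$.

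Let $f_0,\dots,f_{r-1}$ be the standard columns, and put $f=f_{r-1}$. Then
$$\ag=\{\theta\in\Theta:f\theta\in V\Theta\}$$
is a nonzero $G$-stable right ideal. We show that it is two-sided.

We have $bf=f\tau^{r-1}(b)$ for $b\in B$, so $(B/P)\ag\subset\ag$. If a unit $v$ of $\Theta$ satisfies $v\ag\subset\ag$, the chain of right ideals $v^{-k}\ag$ stabilizes and $v\ag=\ag$. Taking $v=s$, we get $\Lambda\ag=\ag$. By the form of the matrix of $x$, the columns $f,xf,\dots,x^{r-1}f$ are a right $\Lambda$-basis of $\Lambda^r$, and $x^rf\in fw+\Lambda^r$. Therefore
$$fw\ag\subset\sum_{k\le r}x^kf\Lambda\ag\subset V\Theta.$$
So $w\ag\subset\ag$, and $\ag$ is an ideal of $\Theta$.

Shrink the chart $(t,\Theta)$ of $\Theta_0$ so that $\ag$ generates the unit ideal. Then $V\Theta$ contains $f$ and all $x^kf$, so it is $\Theta^r$. Choose $h\geq 1$ with $f_it^h\in V$ for all $i$. Right multiplication by $x^j$ moves column $0$ to column $j$, hence $t^h\Mat_r(\Theta_0)\subset A$. The scalar matrix $t^h$ and the algebra $\Mat_r(\Theta)$ form the required chart. $\Box$

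\head{Proposition 3.3.} Suppose in addition that Q1 holds. Let $l_i$ be the order of $q_i$ if it is finite, and let $l_i=1$ otherwise. Then the size $\rho$ in Proposition 3.2 can be taken to be a product of some of $l_1,\dots,l_n$. Consequently all prime factors of $R$ have Goldie rank at most $L^Nl_1\cdots l_n$, where $L$ is the order of the torsion subgroup of $\Gamma$.

\medskip
For $L=1$ the last assertion is contained in [GL2, Theorem 2.3].

\head{Proof.} We follow the same induction, with $q=q_1$ and $l=l_1$. Extend $\tau$ to $R$ by $\tau(x)=q^{-1}x$. If $A=R/Q$, the ideal $Q_0=\bigcap_j\tau^j(Q)$ is $\langle G,\tau\rangle$-prime. Let $(s,\Lambda)$ be a $\langle G,\tau\rangle$-chart of $R/Q_0$. No power of the $\tau$-eigenvector $s$ lies in $Q/Q_0$, so $s$ is regular in $A$. Then $A[s^{-1}]$ is a factor of $\Lambda$ and gives a $G$-chart of the same size. Hence we may assume that $\tau\in G$. Now $P$ is $\tau$-stable, and it suffices to show that $r$ is $1$ or $l$.

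Take $(z,\tau',\delta',q')=(x,\tau,\delta,q)$ or, if $l>1$, $(x^l,\tau^l,\delta^l,1)$. By the $q$-binomial formula [GL1, 2.5], in both cases
$$zb=\tau'(b)z+\delta'(b),\qquad\delta'\tau'=q'\tau'\delta'.$$
Consider the relations $\sum_{i\le e}u_iz^i=0$ with $u_i\in U$, $u_e\ne0$ and $e$ minimal. Multiplying one of them on the right by $p\in P$ gives a shorter relation, whose coefficients must vanish. The coefficient of $z^{e-1}$ is $(e)_{q'}u_e\tau'^{\,e-1}\delta'(p)$, where $(e)_{q'}=1+q'+\dots+q'^{\,e-1}$. The elements $u_e$, together with zero, form a $G$-stable sub-bimodule of $U$, with annihilator $P$. Hence $(e)_{q'}\delta'(P)\subset P$.

If $\delta(P)\subset P$, then $x\in M[P]$ and $r=1$. Otherwise the choice $z=x$ gives $(r)_q=0$, so $l>1$ and $l$ divides $r$. The choice $z=x^l$ gives $\delta^l(P)\subset P$. Thus $x^l\in M[P]$, and $r=l$ by (3.1). The bound on Goldie ranks follows from Lemma 1.5(3). $\Box$

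\head{Proposition 3.4.} Let $R$ be quantum solvable over $C$, and let every $R_\eps$ be pure quantum. Then $\Spec R$ has an at most countable stratification such that, for each $e$, only finitely many strata contain a prime $Q$ with $R/Q$ of Goldie rank at most $e$. Given a group $G$ of diagonal automorphisms, the ideals $P$ can be chosen $G$-prime and the elements $s$ homogeneous.

\head{Proof.} Let $P$ be $G$-prime and let $\bg\not\subset P$ be a $G$-stable ideal. We first construct a stratum with ideal $P$ and with $s\in(\bg+P)/P$. The ideal $\mathfrak p=P\cap C$ is prime, and $A=R/P$ is torsionfree over $C/\mathfrak p$. By Proposition 3.2 and Lemma 3.1, $A\otimes\Fract(C/\mathfrak p)$ has a $G$-chart $(s_0,\Lambda)$, and after scaling $s_0\in\bg A$.

The $C/\mathfrak p$-torsion submodules of the Noetherian $A$-modules $A/s_0A$ and $A/As_0$ are killed by some $c\in C\setminus\mathfrak p$. So the Ore conditions for the powers of $s_0$ hold already in $A[c^{-1}]$. Replace $c$ by a multiple so that $A[c^{-1},s_0^{-1}]$ contains the matrix units and the $y_j^{\pm1}$ of $\Lambda$, and is generated by them over $C[c^{-1}]$. Then $s=cs_0$ defines the required stratum.

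For $G$-stable ideals $\ag,\bg$ let $W(\ag,\bg)$ be the set of primes that contain $\ag$ and do not contain $\bg$. We prove the assertion for all these sets by Noetherian induction on $\ag$. Note that $\Spec R=W(0,R)$. We may assume that $W(\ag,\bg)$ is not empty.

Suppose that $\ag$ is not $G$-prime. Let $P_1,\dots,P_k$ be the largest $G$-stable ideals contained in the minimal primes over $\ag$. They are $G$-prime, so they contain $\ag$ properly. The set $W(\ag,\bg)$ is the disjoint union of the sets $W(P_i,\bg P_1\cdots P_{i-1})$, and the induction hypothesis applies.

Suppose that $\ag=P$ is $G$-prime. Take $s$ as above, and for $k\ge0$ let $\ag_k/P$ be the ideal generated by $s^k$. Then $W(P,\bg)$ is the disjoint union of the stratum of $(P,s)$ and the sets $W(\ag_k,\bg\ag_{k-1})$, $k\ge1$. The induction hypothesis applies to each of the latter. Modulo a prime in the $k$-th set, $s$ is nilpotent of index exactly $k$, so the Goldie rank is at least $k$. Thus primes of rank at most $e$ occur only for $k\le e$. $\Box$

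\head{Theorem 3.5.} Let $R$ be any quantum solvable algebra over a field $F$ of characteristic zero.\\
1) $\Spec R$ has an at most countable stratification if and only if $R$ is pure quantum, and this holds if and only if all resonant parts $\delta_{i,1}$ are inner.\\
2) $\Spec R$ has a finite stratification if and only if $R$ is pure quantum and the Goldie ranks of its prime factors are bounded. The strata are then locally closed and homeomorphic to spectra of finitely generated commutative algebras.\\
3) Suppose that Q1 holds. Then $\Spec R$ has a finite stratification if and only if $\delta_i$ is inner for every $i$ with $q_i=1$. In that case the strata can be chosen so that each $(R/P)[s^{-1}]$ is itself a factor ring of an algebra of twisted Laurent polynomials.

In each case the ideals $P$ can be chosen stable, and the elements $s$ homogeneous, under any given group of diagonal automorphisms.

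\head{Proof.} 1) Suppose that the zero ideal lies in a stratum. Then some $R[s^{-1}]\cong\Mat_r(T)$ is a domain. So $r=1$, and $T$ is a prime factor of an algebra of twisted Laurent polynomials. By Lemma 1.6 and Theorem 2.4, $R$ is pure quantum. The remaining assertions are Propositions 3.4 and 2.3.

2) By Lemma 1.5(3), Goldie ranks are bounded on each stratum. Together with 1), this gives necessity. Sufficiency is Proposition 3.4. If all ranks are at most $e$, the stratum of $(P,s)$ is $\{Q\supset P:s^e\notin Q/P\}$, which is locally closed. By localization and Lemma 1.5(1), it is homeomorphic to the spectrum of the center of $T$.

3) Under Q1 the resonant part of $\delta_i$ is $\delta_i$ if $q_i=1$, and zero otherwise. So the criterion follows from 1), 2) and Proposition 3.3. Now use the charts of Proposition 3.3 in the proof of Proposition 3.4. Each localization is the tensor product of $T$ with some of the algebras $\Mat_{l_i}(F)$. For $l_i>1$ such an algebra is generated by two $q$-commuting units, namely ${\rm diag}(1,q_i,\dots,q_i^{l_i-1})$ and a cyclic permutation matrix. $\Box$

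\head{Corollary 3.6.} Let $R$ be quantum solvable over $F$ and obey Q2. If $\Fract R$ is a skew field of twisted rational functions, then for every prime $Q$ the ring $\Fract(R/Q)$ is a matrix algebra over a skew field of twisted rational functions over a finitely generated extension of $F$.

\head{Proof.} By Lemma 1.6, $R$ is pure quantum. Apply Proposition 3.2 and Lemma 1.5(3). $\Box$

\head{Corollary 3.7.} If $\Spec R$ has a finite stratification over $F$, then the primitive, the locally closed and the rational primes of $R$ coincide.

\head{Proof.} The algebra $R$ satisfies the Nullstellensatz, so locally closed primes are primitive and primitive ideals are rational [BG, II.7]. Let $Q$ be rational, that is, let the center of $\Fract(R/Q)$ be algebraic over $F$. Then $Q$ corresponds to a maximal ideal of the center of the algebra $T$ of its stratum. So $Q$ is a closed point of a locally closed set. $\Box$

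\medskip
We turn to specializations. The primes of $R$ that meet $C$ in $\ker\eps$ are identified with $\Spec R_\eps$.

\head{Theorem 3.8.} Let $R$ be quantum solvable over $C$, and suppose that $R_F$ is pure quantum. This holds, in particular, under Q4 alone. Then there is a nonzero $g\in C$ with the following properties.\\
1) $R_\eps$ is pure quantum whenever $\eps(g)\ne0$.\\
2) $\Spec R[g^{-1}]$ has a stratification as in Proposition 3.4. In particular, finitely many strata contain all completely prime ideals of all these $R_\eps$.\\
3) If Q1 holds, then for each such $\eps$ only finitely many strata meet $\Spec R_\eps$, and they induce a stratification of the whole of $\Spec R_\eps$.

If Q1 holds and $q_i\neq 1$ whenever $\delta_i\neq 0$, one can take $g=\prod_{\delta_i\ne0}(q_i-1)$.

\head{Proof.} The deduction of purity from Q4 is that of [P1, Theorem 2.3]. A Weyl pair in $\Fract R$ is expressed by finitely many identities between nonzero elements of $R$ [P1, Lemma 2.2]. Since $R$ is free over $C$, it gives a Weyl pair in $\Fract R_\eps$ for all $\eps$ in a nonempty open set. By Q4, one of these skew fields is finite-dimensional over its center, and taking traces gives a contradiction.

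By Proposition 2.3, $\delta_{i,1}$ is induced by some $d_i\in R_{i+1}\otimes F$. Let $g$ be the product of a common denominator of the $d_i$ and of the elements $\lambda-1$, over all $i$ and $\lambda\ne1$ with $\delta_{i,\lambda}\ne0$. If $\eps(g)\ne0$, the resonant part of the specialization of $\delta_i$ is induced by the specialization of $d_i$. This proves 1) and the last assertion.

Statement 2) is Proposition 3.4 over $C[g^{-1}]$. Under Q1, Goldie ranks are bounded on $\Spec R_\eps$ by Proposition 3.3, so only finitely many strata meet it. Each nonempty intersection is a stratum of $R_\eps$, defined by the intersection of its primes and the image of $s$. $\Box$

\medskip
Taking $\ker\eps=0$ in 3), we obtain a finite stratification of the primes with zero intersection with $C$, as in [P2, Theorem 3.4], from Q1 and Q4 only. The assumption $\mathbb Q\subset C$ cannot be omitted, since the Weyl algebra over $\mathbb Z$ obeys Q1--Q4.

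\head{Example 3.9.} The algebra of Example 1 has a finite stratification for every $q$ with $q^2\ne1$, by Theorem 3.5(3).

Example 2 shows that Q1 is not necessary. There $y$ and $z$ generate Ore sets, so in a prime factor each is regular or nilpotent. The element $\delta(y^k)$ is a nonzero multiple of $y^{k-1}z$, and symmetrically for $z$. Hence $y,z$ are both regular or both nilpotent. In the first case the prime survives in the localization at $y,z$. By Lemma 2.2(1) this localization is generated by $y^{\pm1},z^{\pm1}$ and one more element $q$-commuting with them, so the prime is completely prime by Lemma 1.5(3). In the second case the ideal $yR+zR$ has nilpotent image, so the prime factor is a factor of $F[x]$. Thus all Goldie ranks equal $1$, and Theorem 3.5(2) applies.

Finally, the two conditions of Theorem 3.5(2) are independent. The Weyl algebra is a simple domain and is not pure quantum. The algebra $U_q(sl_2)$ of Example 3 is pure quantum and has simple modules of every finite dimension, so its spectrum has a countable stratification but no finite one.

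\end{document}
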